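\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Carleson's theorem for ergodic series]{Carleson's theorem for ergodic series of flows and unipotent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost everywhere convergence of ergodic series $\sum a_nf(T^nx)$ with arbitrary square summable coefficients, in systems where martingale methods are not available. For every measure-preserving flow, convergence holds for the time-$t$ map for almost every $t$, under a Dini condition on $f$ and an optimal condition on its ergodic integrals. We deduce convergence theorems for individual elements of Lie groups, including horocycle maps and other mixing transformations of zero entropy. In particular, we determine the elements of $\SL_d(\R)$, $d\ge3$, for which convergence holds for every smooth function of zero mean in every ergodic action. For unipotent flows over hyperbolic $3$-manifolds, it holds for all such functions if and only if $\lambda_1>3/4$.
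\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure-preserving transformation of a standard probability space $(X,\mathcal B,\mu)$, and let $f\in L^2(\mu)$. As in Fan \cite{Fan}, we call $\{f\circ T^n\}$ a \emph{convergence system} if the ergodic series
\begin{equation}\label{ES}
\sum_{n=0}^\infty a_nf(T^nx)
\end{equation}
converges almost everywhere (a.e.) for every $(a_n)\in\ell^2$. We say that $f$ has the \emph{Carleson property} for $T$ if there is a constant $C$ such that
\begin{equation}\label{CP}
\mu\Big\{\sup_N\Big|\sum_{n=0}^Na_nf\circ T^n\Big|>\lambda\Big\}\le\frac{C}{\lambda^2}\sum_{n=0}^\infty|a_n|^2
\end{equation}
for all $(a_n)$ and all $\lambda>0$. These functions form a vector space. Applying (\ref{CP}) to the tails of (\ref{ES}) shows that each of them generates a convergence system. The problem, posed in \cite{Fan}, is to find dynamical systems and functions for which this happens.

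Some hypothesis is needed. Kakutani and Petersen \cite{KP} showed that in every non-atomic ergodic system, $\sum f(T^nx)/n$ diverges a.e.\ for some bounded $f$ of zero mean. When $T$ is ergodic, a convergence system must be \emph{quasi-orthogonal}, that is, $\|\sum a_nf\circ T^n\|_2^2\le C\sum|a_n|^2$ (Proposition \ref{Nec}). But quasi-orthogonality alone gives convergence only under the Rademacher--Menshov condition $\sum|a_n|^2\log^2n<\infty$ (see \cite{KSZ,Men}).

Fan \cite{Fan} removed the logarithm for expanding and hyperbolic systems. Cuny and Fan \cite{CF} weakened his hypothesis to $\sum n^{-1/2}\|\widehat T^nf\|_2<\infty$, where $\widehat T$ is the transfer operator. Both results use martingales for an invariant filtration, and such a filtration is constant when the entropy is zero. In zero entropy, the basic example is the skew shift $(x,y)\mapsto(x+\alpha,y+x)$ with $f=e^{2\pi iy}$. For this example the assertion is equivalent to Carleson's theorem on Fourier series \cite{Car}. We know of no earlier result for horocycle flows, or for other mixing unipotent flows.

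Our first theorem concerns an arbitrary flow. All flows and group actions in this paper are measurable and preserve $\mu$.

\begin{theorem}\label{main}
Let $(T_s)_{s\in\R}$ be a flow and let $f\in L^2(\mu)$. Suppose
\begin{itemize}
\item[(H1)] $\displaystyle\int_1^\infty\Big\|\int_0^Lf\circ T_s\,ds\Big\|_2\,\frac{dL}{L^{3/2}}<\infty$;
\item[(H2)] $\displaystyle\int_0^1\|f\circ T_s-f\|_2\,\frac{ds}{s}<\infty$.
\end{itemize}
Then, for every $(a_n)\in\ell^2$, the series $\sum a_nf(T_{nt}x)$ converges for a.e.\ $(t,x)\in\R\times X$. For every bounded interval $I$, its maximal function has norm at most $C(f,I)\|a\|_{\ell^2}$ in weak $L^2(I\times X)$.
\end{theorem}

For an eigenfunction $f$ this is Carleson's theorem, and that case shows that the exceptional set of $t$ must depend on $(a_n)$. For the translation flow on the circle, (H1) holds whenever $f$ has zero mean. Thus $\sum a_nf(nt+x)$ converges a.e.\ for every such $f$ which is H\"older continuous or of bounded variation. Without the shift $x$, this fails for some $f$ of class $\mathrm{Lip}\,\frac12$ \cite{Ber}.

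The condition (H1) has the form of the Maxwell--Woodroofe condition \cite{MW}, and it is optimal. To say this precisely, let $E$ be the spectral resolution of an action $(T_v)$ of $\R^d$, so that $f\circ T_v=\int e^{2\pi iv\cdot\xi}\,dE(\xi)f$. Let $\sigma_f=\|E(\cdot)f\|_2^2$ be the spectral measure of $f$, and put
$$P_j=E(\{2^j\le|\xi|<2^{j+1}\})\qquad(j\in\Z).$$
Then (H1) means that $\sigma_f(\{0\})=0$ and $\sum_{k\ge1}2^{k/2}\|P_{-k}f\|_2<\infty$ (Lemma \ref{Besov}).

\begin{theorem}\label{sharp}
Let $b_k\ge0$ with $\sum_{k\ge1}b_k=\infty$. There exist an ergodic flow, a function $f\in L^2(\mu)$ with $\sigma_f$ carried by $(0,1)$, and $(a_n)\in\ell^2$, such that $2^{k/2}\|P_{-k}f\|_2\le b_k$ for all $k\ge1$ and $\sum a_nf(T_{nt}x)$ diverges a.e.\ for every $t\in[1,2]$.
\end{theorem}

We next turn to a fixed transformation. Let $G$ be a connected Lie group acting on $X$, with Lie algebra $\g$. A function $f$ is a \emph{smooth vector} if $h\mapsto f\circ h$ is a $C^\infty$ map from $G$ to $L^2(\mu)$. On a homogeneous space, this class contains the constants and all smooth functions of compact support.

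Let $g\in G$, and suppose that all eigenvalues of $\Ad(g)$ have modulus one. Write its Jordan decomposition as $\Ad(g)=Re^N$. Here $R$ is an automorphism of $\g$ with bounded powers, and $N$ is a nilpotent derivation commuting with $R$. We call a subspace $V\subset\g$ \emph{shearing} if there is an $R$-invariant subspace $\s\subset\g$ with
\begin{equation}\label{shear}
V=N\s,\qquad NV=0,\qquad[V,V]=0,\qquad[\s,V]\subset V.
\end{equation}
The vector group $V$ then acts on $X$ through the exponential map.

\begin{theorem}\label{Lie}
Let $V$ be a shearing subspace for $g$, and let $f$ be a smooth vector. Suppose that the spectral measure of $f$ for the action of $V$ satisfies
\begin{equation}\label{small}
\sigma_f(\{|\xi|\le r\})=O(r^{1+\varepsilon})\qquad(r\to0)
\end{equation}
for some $\varepsilon>0$. Then $f$ has the Carleson property for $g$.
\end{theorem}

For several classical families this gives conditions which are necessary and sufficient, or nearly so. Recall that a transvection is a unipotent matrix $u$ such that $u-1$ has rank one.

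\begin{theorem}\label{examples}\leavevmode
\begin{itemize}
\item[(a)] Let $(g_t)$ and $(h_s)$ be flows with $g_th_sg_{-t}=h_{e^ts}$, and let $f$ be a smooth vector for the resulting action of the affine group. If
$$\Big\|\int_0^Lf\circ h_s\,ds\Big\|_2=O(L^{1/2-\varepsilon})\qquad(L\to\infty)$$
for some $\varepsilon>0$, then $\{f\circ h_n\}$ is a convergence system. If $h_1$ is ergodic, the bound $O(L^{1/2})$ is necessary.
\item[(b)] Let $d\ge3$, and let $g\in\SL_d(\R)$ have unbounded powers. The following are equivalent:
\begin{itemize}
\item[(i)] in every ergodic action of $\SL_d(\R)$, the sequence $\{f\circ g^n\}$ is a convergence system for every smooth vector $f$ of zero mean;
\item[(ii)] $g$ is not the product of a transvection and a commuting element of a compact subgroup.
\end{itemize}
\item[(c)] Let $\Gamma$ be a lattice in $\SL_2(\C)$ and let $u\neq1$ be unipotent. Let $\lambda_1$ be the bottom of the spectrum of the Laplacian on functions of zero mean on $\Gamma\backslash\mathbb H^3$. Then $\{f\circ u^n\}$ is a convergence system for every smooth vector $f$ of zero mean on $\SL_2(\C)/\Gamma$ if and only if $\lambda_1>3/4$.
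\item[(d)] Let $T$ be a translation of a compact nilmanifold $G/\Gamma$, with $G$ connected and simply connected, which induces a Diophantine rotation of the torus $G/[G,G]\Gamma$. Then $\{f\circ T^n\}$ is a convergence system for every smooth $f$ orthogonal to the functions on this torus.
\end{itemize}
In each case of convergence, $f$ has the Carleson property.
\end{theorem}

Finally, convergence systems are abundant in actions of general Lie groups. The next statement is a pointwise counterpart of the Mautner phenomenon \cite{Moore}. For a subspace $W\subset\g$, let $\Fix(W)$ be the space of functions in $L^2(\mu)$ invariant under $\exp W$.

\begin{theorem}\label{dense}
Let a connected Lie group $G$ act on $X$, and let $g\in G$. There is an ideal $\mathfrak h\subset\g$ such that $\Ad(g)^n$ grows at most linearly on $\g/\mathfrak h$, and such that every function in $\Fix(\mathfrak h)^\perp$ is an $L^2$-limit of functions with the Carleson property for $g$.

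In particular, suppose that $\g=[\g,\g]$, that $G$ acts ergodically, and that the powers of $\Ad(g)$ are unbounded on every simple quotient of $\g$. Then every function of zero mean is such a limit.
\end{theorem}

By Kronecker's lemma, a convergence system satisfies
$$\sum_{k\le K}f(T^{n_k}x)=o\big(\sqrt{K\log K}\,(\log\log K)^{1/2+\varepsilon}\big)\quad\text{a.e.}$$
for every increasing sequence $(n_k)$. The Rademacher--Menshov theorem gives this with an extra factor $\log K$.

The deep analytic input of the paper is the theorem of Lacey and Li \cite{LL} on the maximal directional Hilbert transform, which they showed to contain Carleson's theorem. Our point is that the partial sums of $\sum a_nf(T_{s+nt}x)$, viewed as functions of $(s,t)$, are Fourier projections onto half-planes. Calder\'on's transference principle \cite{Cal} then leads to Theorem \ref{main}. To reach a fixed element $g$, we use the fact, familiar from the study of unipotent flows, that $g$ is conjugate to its perturbations in a shearing direction.

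Three questions are not settled here. In Theorem \ref{examples}(a) we do not treat growth of exact order $L^{1/2}$, which is the case of Maass forms with eigenvalue greater than $1/4$. In Theorem \ref{dense} we do not treat the quotient of linear growth, except on nilmanifolds (Section \ref{nil}). We also make no claim that (H2) is optimal.

Section 2 contains the proofs of Theorems \ref{main} and \ref{sharp}. Actions of Lie groups are studied in Section 3, where Theorems \ref{Lie} and \ref{dense} are proved. The four families of Theorem \ref{examples} are examined in Section 4.

\section{Almost everywhere convergence along flows}

\subsection{Some preliminary lemmas}

Write $e(x)=e^{2\pi ix}$. On a measure space with measure $m$, we use the norm
$$\|F\|_{2,\infty}=\sup_{0<m(A)<\infty}m(A)^{-1/2}\int_A|F|\,dm.$$
It is equivalent to $\sup_\lambda\lambda\,m(|F|>\lambda)^{1/2}$, it is at most $\|F\|_2$, and it satisfies Minkowski's integral inequality. On a product space, the Cauchy--Schwarz inequality gives
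\begin{equation}\label{slice}
\|F\|_{2,\infty}^2\le\int\|F(\cdot,z)\|_{2,\infty}^2\,dz.
\end{equation}

The projection onto a half-plane of frequencies is a linear combination of the identity and a directional Hilbert transform. So the weak type estimate in the main theorem of \cite{LL} has the following consequence.

\begin{lemma}[Lacey--Li]\label{LL}
Let $F\in L^2(\R^2)$ have Fourier transform supported in $\{5/4\le|\zeta|\le7/4\}$. For any finite family of half-planes $\Pi$ bounded by lines through the origin,
$$\Big\|\max_\Pi\big|(1_\Pi\widehat F)^\vee\big|\Big\|_{2,\infty}\le C\|F\|_2,$$
where $C$ is an absolute constant.
\end{lemma}

We first apply it to functions whose spectrum lies in a single band.

\begin{lemma}\label{band}
Let $(T_s)$ be a flow and let $\lambda\neq0$ be real. Let $f_0,\dots,f_M\in L^2(\mu)$ have spectral measures carried by $\lambda\cdot[7/5,3/2]$, and put
$$S^*(t,x)=\max_{N\le M}\Big|\sum_{n=0}^Nf_n(T_{nt}x)\Big|.$$
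Then, for every bounded interval $I$,
$$\|S^*\|_{L^{2,\infty}(I\times X)}\le C\big(|I|+|\lambda|^{-1}\big)^{1/2}\Big(\sum_n\|f_n\|_2^2\Big)^{1/2},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Replacing $T_s$ by $T_{s/\lambda}$ and $I$ by $\lambda I$, we may assume $\lambda=1$. Fix a Schwartz function $\omega$ with $|\omega|\ge1$ on $[-1,1]$ and $\widehat\omega$ supported in $[-1/4,1/4]$. Choose $t_0\in I$. For $L\ge3$ and $x\in X$, define
$$\chi(t)=\omega\Big(\frac{t-t_0}{1+|I|}\Big),\qquad\phi_n^x(s)=\omega(s/L)f_n(T_sx),$$
$$F_n^x(s,t)=\chi(t)\phi_n^x(s+nt).$$
By the spectral theorem,
$$\int_X|\widehat{\phi_n^x}(\xi)|^2\,d\mu(x)=\int L^2|\widehat\omega(L(\xi-\xi'))|^2\,d\sigma_{f_n}(\xi').$$
Hence, for a.e.\ $x$, the function $\phi_n^x$ is in $L^2(\R)$ and its Fourier transform is supported in $[1.3,1.6]$. Moreover,
$$\widehat{F_n^x}(\xi,\eta)=\widehat{\phi_n^x}(\xi)\,\widehat\chi(\eta-n\xi),$$
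and on the support of this function we have $|\eta/\xi-n|<1/2$. Thus the functions $F_n^x$ are orthogonal, and $\sum_{n\le N}F_n^x$ is the projection of $F^x=\sum_{n\le M}F_n^x$ onto the half-plane $\eta<(N+\frac12)\xi$.

For large $K$, the function $F^x(s,t/K)$ has its spectrum in the annulus of Lemma \ref{LL}. This dilation preserves the class of half-planes and multiplies both norms in that lemma by $K^{1/2}$. So the conclusion of the lemma holds for $F^x$. By (\ref{slice}),
\begin{equation}\label{plane}
\Big\|\max_N\Big|\sum_{n\le N}F_n^x\Big|\Big\|_{L^{2,\infty}(\R^2\times X)}\le CL^{1/2}(1+|I|)^{1/2}\Big(\sum_n\|f_n\|_2^2\Big)^{1/2}.
\end{equation}

On $[0,L]\times I\times X$ we have
$$F_n^x(s,t)=\chi(t)\omega(s/L)f_n(T_{nt}T_sx)+O\big(L^{-1}|f_n(T_{s+nt}x)|\big),$$
with an implied constant independent of $L$. The error has $L^2$-norm $O(L^{-1/2})$, and $|\chi(t)\omega(s/L)|\ge1$. The map $(s,t,x)\mapsto(t,T_sx)$ sends the measure of $[0,L]\times I\times X$ to $L$ times that of $I\times X$. Therefore the left side of (\ref{plane}) is at least $L^{1/2}\|S^*\|_{2,\infty}-O(L^{-1/2})$. Divide by $L^{1/2}$ and let $L\to\infty$.
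\end{proof}

\begin{lemma}\label{Besov}
The condition {\rm(H1)} holds if and only if $\sigma_f(\{0\})=0$ and $\sum_{k\ge1}2^{k/2}\|P_{-k}f\|_2<\infty$. The condition {\rm(H2)} implies $\sum_{j\ge0}\|P_jf\|_2<\infty$.
\end{lemma}

\begin{proof}
Let $A(L)=\|\int_0^Lf\circ T_s\,ds\|_2$. From $A(L)^2=\int(\sin\pi L\xi/\pi\xi)^2\,d\sigma_f$ we get
\begin{equation}\label{AL}
A(L)\ge\tfrac2\pi L\,\sigma_f\big(\{|\xi|\le1/(2L)\}\big)^{1/2}
\end{equation}
and
$$A(L)\le L\sigma_f(\{0\})^{1/2}+\|f\|_2+\sum_{k\ge1}\min(L,2^k)\|P_{-k}f\|_2.$$
The first assertion follows by integrating against $L^{-3/2}dL$. In (\ref{AL}), the range $2^{k-3}\le L\le2^{k-2}$ controls $P_{-k}f$. For the second assertion, note that $\|f\circ T_s-f\|_2\ge c\|P_jf\|_2$ when $2^{-j-3}\le s\le2^{-j-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For the applications we need a more general statement. It allows an action of $\R^d$, and functions which depend on $n$ and on the parameter. A continuous map from a cube $Q$ to $L^2(\mu)$ is identified with an element of $L^2(Q\times X)$.

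\begin{theorem}\label{main2}
Let $(T_v)$ be an action of $\R^d$ and let $Q\subset\R^d$ be a closed cube. Let $f_n:Q\to L^2(\mu)$, $n\ge0$, be $C^1$ maps with $E(\{0\})f_n(v)=0$. Suppose that
$$\Delta:=\sum_{j\in\Z}(1+2^{-j/2})\Big(\sum_{n=0}^\infty\|P_jf_n\|_{C^1(Q,L^2)}^2\Big)^{1/2}<\infty.$$
Then $\sum f_n(v)(T_{nv}x)$ converges for a.e.\ $(v,x)\in Q\times X$, and
$$\Big\|\sup_N\Big|\sum_{n=0}^Nf_n(v)(T_{nv}x)\Big|\Big\|_{L^{2,\infty}(Q\times X)}\le C_Q\,\Delta.$$
\end{theorem}

\begin{proof}
It suffices to prove the inequality for finitely many $f_n$. The general inequality then follows by monotone convergence. The convergence of the series follows by applying it to the tails, for which $\Delta$ tends to zero.

We have $f_n=\sum_jP_jf_n$ in $L^2(Q\times X)$. Split the annulus $2^j\le|\xi|<2^{j+1}$ into a bounded number of Borel sets $\Omega$, each contained in a slab $\{\xi_i\in\lambda\cdot[7/5,3/2]\}$ with $|\lambda|$ comparable to $2^j$. By the triangle inequality, it is enough to bound the maximal function of the sequence $E(\Omega)f_n$ by the $j$-th term of $C_Q\Delta$.

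Assume for instance $i=1$, and write $v=(t,v')$ with $t\in I=[t_0,t_1]$. Fix $v'$ and put
$$u_n(t)=\big(E(\Omega)f_n(t,v')\big)\circ T_{n(0,v')}.$$
For the flow $T_{(s,0)}$, the functions $u_n(t)$ and $u_n'(t)$ have spectral measures carried by $\lambda\cdot[7/5,3/2]$. Since $u_n(t)=u_n(t_0)+\int_{t_0}^tu_n'(\tau)\,d\tau$, we have a.e.
\begin{align*}
\max_N\Big|\sum_{n\le N}u_n(t)(T_{(nt,0)}x)\Big|\le{}&\max_N\Big|\sum_{n\le N}u_n(t_0)(T_{(nt,0)}x)\Big|\\
&+\int_I\max_N\Big|\sum_{n\le N}u_n'(\tau)(T_{(nt,0)}x)\Big|\,d\tau.
\end{align*}
Apply Lemma \ref{band} to the first term, and to the integrand for each fixed $\tau$. By Minkowski's inequality, the norm of the left side in $L^{2,\infty}(I\times X)$ is at most
$$C_Q(1+2^{-j/2})\Big(\sum_n\|P_jf_n\|_{C^1}^2\Big)^{1/2}.$$
Finally, integrate in $v'$ using (\ref{slice}).
\end{proof}

Theorem \ref{main} is the case $d=1$, $f_n(v)=a_nf$, in view of Lemma \ref{Besov}.

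\subsection{Proof of Theorem \ref{sharp}}

The construction is a variant of Menshov's example \cite{Men}, which is built from translates of the kernel $1/y$.

We may assume $b_k\le1$. We shall choose finite sets $K_1,K_2,\dots$ of integers $k\ge7$ with
$$\max K_m<\min K_{m+1},\qquad\sum_{k\in K_m}b_k\ge m^2,$$
and large numbers $L_m$ whose reciprocals are rationally independent. The translation flow on $X=\prod_m\R/L_m\Z$ is then ergodic. For $k\in K_m$, let $\Xi_k=L_m^{-1}\Z\cap[2^{-k},2^{1-k})$. When $L_m$ is large, $\Xi_k$ has between $2^{-k-1}L_m$ and $2^{1-k}L_m$ elements. Define
$$f_m(y)=(2L_m)^{-1/2}\sum_{k\in K_m}b_k\sum_{\xi\in\Xi_k}e(\xi y),\qquad f(x)=\sum_mf_m(x_m).$$
Then $\|P_{-k}f\|_2\le2^{-k/2}b_k$. Let $J_1,J_2,\dots$ be consecutive disjoint intervals of integers with $\#J_m=\lceil L_m\rceil+1$. Put $a_n=m^{-1}L_m^{-1/2}$ for $n\in J_m$, so that $(a_n)\in\ell^2$.

Fix $t\in[1,2]$. We have $f_m(y)=\Phi_m(y+t)-\Phi_m(y)$, where
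$$\Phi_m(y)=(2L_m)^{-1/2}\sum_{k\in K_m}b_k\sum_{\xi\in\Xi_k}\frac{e(\xi(y-t/2))}{2i\sin\pi\xi t}.$$
For $|y|\le2$, the real part of $i$ times the last fraction is at least $c\,2^k$. Hence
\begin{equation}\label{peak}
|\Phi_m(y)|\ge cL_m^{1/2}m^2\qquad\text{if }\operatorname{dist}(y,L_m\Z)\le2.
\end{equation}
On the other hand, $\|\Phi_m\|_2^2\le C\sum_{k\in K_m}2^k$, a bound independent of $L_m$ and $t$. Let $n_m=\min J_m$, and consider
$$\mathcal E_m(x)=L_m^{-1/2}\Big(|\Phi_m(x_m+n_mt)|+2\sum_{l<m}\|\Phi_l\|_\infty+\sum_{l>m}\sum_{n\in J_m}|f_l(x_l+nt)|\Big).$$
Note that $\sum_{l>m}\|f_l\|_2\le4\cdot2^{-\min K_{m+1}/2}$. Once $K_m$ is chosen, we take first $L_m$ and then $\min K_{m+1}$ so large that $\|\mathcal E_m\|_2\le2^{-m}$ for all $t\in[1,2]$. This is possible because every tail of $\sum b_k$ diverges. Consequently $\mathcal E_m\to0$ a.e.

For every $x$ there is $n'\in J_m$ with $\operatorname{dist}(x_m+n't,L_m\Z)\le2$. Summing the telescoping series and using (\ref{peak}), we obtain
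$$\Big|\sum_{n_m\le n<n'}a_nf(T_{nt}x)\Big|\ge cm-\mathcal E_m(x).$$
So the series diverges a.e. \qed

\subsection{A necessary condition}

\begin{proposition}\label{Nec}
If $T$ is invertible and ergodic, every convergence system $\{f\circ T^n\}$ is quasi-orthogonal.
\end{proposition}

\begin{proof}
By a theorem of Nikishin \cite{Nik}, a system of convergence in measure for $\ell^2$ is quasi-orthogonal on some set $A$ of positive measure. Let $F=\sum a_nf\circ T^n$ be a finite sum. Shifting the coefficients by $k\ge0$, we get
$$\int_{T^kA}|F|^2\,d\mu=\int_A|F\circ T^k|^2\,d\mu\le C\sum|a_n|^2.$$
Average over $k$. The ergodic theorem gives $\mu(A)\|F\|_2^2\le C\sum|a_n|^2$.
\end{proof}

In particular, for such $T$, the sequence $\{f\circ T^n\}$ is not a convergence system if
\begin{equation}\label{slow}
\langle f\circ T^n,f\rangle\ge c/n\qquad(n\ge1)
\end{equation}
for some $c>0$, since then $\|\sum_{n<L}f\circ T^n\|_2^2\ge c'L\log L$ for large $L$.

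\section{Actions of Lie groups}

For an abelian subalgebra $V\subset\g$, we write $T_v$ for the action of $\exp v$, $v\in V$. If $\Ad(h)V=V$, then
$$(f\circ h)\circ T_v=(f\circ T_{\Ad(h)v})\circ h.$$
So $\sigma_{f\circ h}$ is the image of $\sigma_f$ under the transpose of $\Ad(h)|_V$.

\subsection{Proof of Theorem \ref{Lie}}

For $Y\in\s$ put
$$\Psi(Y)=\int_0^1e^{-\tau\ad Y}NY\,d\tau\in V.$$
We claim that for all $n\ge0$,
\begin{equation}\label{conj}
g^n\exp Y=\exp(R^nY)\,g^n\exp(n\Psi(Y)).
\end{equation}
Indeed, $V$ is an abelian ideal of the Lie algebra $\R Y+V$, so
$$\exp(Y+w)=\exp(Y)\exp\Big(\int_0^1e^{-\tau\ad Y}w\,d\tau\Big)\qquad(w\in V).$$
By (\ref{shear}), $\Ad(g)^nY=R^nY+nNR^nY$. Apply the last formula with $R^nY\in\s$ in place of $Y$, and with $w=nNR^nY$. This gives
$$g^n\exp(Y)g^{-n}=\exp(R^nY)\exp(nR^n\Psi(Y)).$$
Since $R=\Ad(g)$ on $V$, the identity (\ref{conj}) follows.

The derivative of $\Psi:\s\to V$ at $0$ is $N$, which is onto. Hence there exist a cube $Q\subset V$ centred at $0$ and a smooth map $Y:Q\to\s$ with $\Psi(Y(v))=v$. Define
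$$h_n(v)=\exp(R^nY(v))\,g^n,\qquad f_n(v)=a_nf\circ h_n(v).$$
By (\ref{conj}),
\begin{equation}\label{same}
f_n(v)(T_{nv}x)=a_nf\big(g^n\exp(Y(v))x\big).
\end{equation}

Let us check the hypothesis of Theorem \ref{main2}. The powers of $R$ are bounded and $f$ is a smooth vector. Therefore $\|f_n\|_{C^k(Q,L^2)}\le C_k|a_n|$ for every $k$. The maps $\Ad(h_n(v))$ preserve $V$, and they and their inverses are uniformly bounded on $V$. By (\ref{small}) and the finiteness of $\int|\xi|^2d\sigma_f$, we get $E(\{0\})f_n(v)=0$ and
$$\|P_jf_n\|_{C^0}\le C|a_n|\min\big(2^{j(1+\varepsilon)/2},2^{-j}\big).$$
We now use the Landau--Kolmogorov inequality on a cube,
$$\|u\|_{C^1}\le C\|u\|_{C^0}^{1-1/k}\|u\|_{C^k}^{1/k}.$$
It holds for maps into a Hilbert space, as one sees by pairing with unit vectors. Take $u=P_jf_n$, and choose $k$ with $(1+\varepsilon)(1-1/k)>1$. It follows that $\Delta\le C\|a\|_{\ell^2}$.

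Let $S^*$ be the maximal function of the series (\ref{ES}) for $T=g$. By (\ref{same}) and Theorem \ref{main2}, the function $S^*(\exp(Y(v))x)$ has norm at most $C\|a\|_{\ell^2}$ in $L^{2,\infty}(Q\times X)$. For each $v$, it has the same distribution as $S^*$. This proves (\ref{CP}). \qed

\subsection{Existence of shearing and expanding subspaces}

\begin{lemma}\label{algebra}
Let $\Ad(g)=Re^N$ as above, and let $m$ be the largest integer with $N^m\ne0$. If $m\ge2$, then $\s=N^{m-1}\g$ and $V=N^m\g$ satisfy {\rm(\ref{shear})}, and $\ad v$ is nilpotent for every $v\in V$.
\end{lemma}

\begin{proof}
Clearly $\s$ is $R$-invariant, $V=N\s$ and $NV=0$. Let $Y,Y'\in\g$, and put
$$A=[N^mY,N^{m-1}Y'],\qquad B=[N^{m-1}Y,N^mY'].$$
The Leibniz rule gives
\begin{align*}
0=N^{2m}[Y,Y']&=\tbinom{2m}{m}[N^mY,N^mY'],\\
0=N^{2m-1}[Y,Y']&=\tbinom{2m-1}{m}(A+B),\\
N^{2m-2}[NY,Y']&=\tbinom{2m-2}{m-1}A+\tbinom{2m-2}{m-2}B.
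\end{align*}
The first line shows that $[V,V]=0$, and the second that $B=-A$. The left side of the third line is in $V$, because $2m-2\ge m$. Its two binomial coefficients are different, so $A\in V$. Thus $[\s,V]\subset V$.

If $v=NY$ with $Y\in\s$, then $Y+tv=e^{tN}Y$. So the eigenvalues of $\ad Y+t\ad v$ do not depend on $t$. Dividing by $t$ and letting $t\to\infty$, we see that $\ad v$ is nilpotent.
\end{proof}

The hyperbolic case is simpler. We use Kolmogorov's classical argument for lacunary partial sums.

\begin{lemma}\label{hyp}
Suppose that $\Ad(g)$ has an eigenvalue of modulus different from $1$. There is an abelian subalgebra $V\neq0$, consisting of elements with nilpotent adjoint, with the following property. Every $f\in\Fix(V)^\perp$ with $\sum_j\|P_jf\|_2<\infty$ has the Carleson property for $g$.
\end{lemma}

\begin{proof}
Choose an eigenvalue whose modulus $\rho$ makes $|\log\rho|$ maximal, and an eigenvector $W\in\g\otimes\C$. Then $[W,\overline W]=0$, since $\rho^2$ is not an eigenvalue. So the span $V$ of the real and imaginary parts of $W$ is abelian. For a suitable Euclidean norm, $\Ad(g)|_V$ is a similarity of ratio $\rho$. For $v\in V$, the conjugates $\ad(\Ad(g)^nv)$ of $\ad v$ tend to $0$ as $n\to+\infty$ or as $n\to-\infty$. Hence $\ad v$ is nilpotent.

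The function $(P_jf)\circ g^n$ has its spectrum in $\{2^j\rho^n\le|\xi|\le2^{j+1}\rho^n\}$. Choose an integer $q$ with $\max(\rho,\rho^{-1})^q>4$. Let $F$ be a finite sum of terms $a_n(P_jf)\circ g^n$, with $n$ in one residue class modulo $q$. These terms are orthogonal, so $\|F\|_2\le\|a\|_{\ell^2}\|P_jf\|_2$.

Let $\kappa$ be a Schwartz function on $V$ with $\widehat\kappa=1$ on $|\xi|\le1$ and $\widehat\kappa=0$ on $|\xi|\ge2$. Put $F_r=\int\kappa(v)F\circ T_{v/r}\,dv$. Each partial sum of $F$ equals $F_r$ or $F-F_r$ for some $r>0$. By Wiener's maximal ergodic theorem \cite{Wie}, $\|\sup_r|F_r|\|_2\le C\|F\|_2$. Summing over the residue classes and over $j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{dense}}

We may assume that $G$ is simply connected, and we argue by induction on its dimension. Let $\mathcal C$ be the closure in $L^2(\mu)$ of the space of functions with the Carleson property. If $\Ad(g)^n$ grows at most linearly, take $\mathfrak h=0$.

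Otherwise Lemma \ref{hyp} or Lemma \ref{algebra} applies, and provides a subalgebra $V\neq0$. In both cases
\begin{equation}\label{incl}
\Fix(V)^\perp\subset\mathcal C.
\end{equation}
In the first case this is immediate. In the second, consider the functions $\int_V\psi(v)f\circ T_v\,dv$, where $f$ is a smooth vector and $\widehat\psi$ is smooth with compact support not containing $0$. They are smooth vectors, because $\Ad(\exp v)$ grows polynomially, and they satisfy (\ref{small}). Their span is dense in $\Fix(V)^\perp$, so Theorem \ref{Lie} gives (\ref{incl}).

We now use Moore's theorem \cite{Moore}. It states that, in any unitary representation, a vector fixed by $\exp(\R v)$ is fixed by $\exp\mathfrak h_v$. Here $\mathfrak h_v$ is the smallest ideal modulo which $\Ad(\exp\R v)$ is relatively compact. When $\ad v$ is nilpotent, $v$ is central modulo $\mathfrak h_v$, so $\mathfrak h_v+\R v$ is an ideal. It follows that $\Fix(V)=\Fix(\mathfrak i)$, where $\mathfrak i$ is the ideal generated by $V$.

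Let $I$ be the closed connected normal subgroup with Lie algebra $\mathfrak i$. The space $\Fix(\mathfrak i)$ is the $L^2$-space of a factor of $X$ on which $G/I$ acts (see \cite{Mac}). The induction hypothesis for this action gives an ideal $\mathfrak h\supset\mathfrak i$ such that the growth on $\g/\mathfrak h$ is at most linear and $\Fix(\mathfrak i)\ominus\Fix(\mathfrak h)\subset\mathcal C$. Together with (\ref{incl}), this proves the first assertion.

For the second assertion it suffices to show that $\mathfrak h=\g$. If not, the perfect Lie algebra $\g/\mathfrak h$ has a simple quotient. On this quotient $\Ad(g)^n$ is unbounded and grows at most linearly, so its nilpotent part satisfies $N\neq0$ and $N^2=0$. But $N=\ad U$ with $U$ nilpotent, and $U$ belongs to an $\mathfrak{sl}_2$-triple by the Jacobson--Morozov theorem. Hence $N^2\neq0$, a contradiction. \qed

\section{Horocycle flows and homogeneous systems}

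In this section we prove Theorem \ref{examples}. The condition (\ref{small}) will be checked from correlations. For an action of $\R^k$, integrating $\langle f\circ T_v,f\rangle$ against a dilated tent function, whose Fourier transform is non-negative, gives
\begin{equation}\label{Fejer}
\sigma_f(\{|\xi|\le c/L\})\le CL^{-k}\int_{[-L,L]^k}|\langle f\circ T_v,f\rangle|\,dv.
\end{equation}

\subsection{Horocycle flows}

The Lie algebra of the affine group has a basis $A,U$ with $[A,U]=U$, where $U$ generates $(h_s)$. For $g=\exp U$, the subspaces $\s=\R A$ and $V=\R U$ satisfy (\ref{shear}). By (\ref{AL}), the hypothesis of (a) implies (\ref{small}), so Theorem \ref{Lie} applies. The necessity of the bound $O(L^{1/2})$ follows from Proposition \ref{Nec} and, for integers $L$, the identity
$$\int_0^Lf\circ h_s\,ds=\int_0^1\Big(\sum_{n<L}f\circ h_n\Big)\circ h_s\,ds.$$
This proves (a).

The statement covers the horocycle flow of every hyperbolic surface of finite area. It also covers the horocycle flow on a stratum of translation surfaces, for any $\SL_2(\R)$-invariant probability measure. In variable negative curvature, it covers the horocycle flow of a closed orientable surface with its uniformly expanding parametrization and the Bowen--Margulis measure \cite{Mar}.

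The hypothesis of (a) holds for the derivative along $(h_s)$ of any smooth vector. It also holds for the lift to $\SL_2(\R)/\Gamma$ of a holomorphic cusp form of weight $k\ge2$, whose spectral density is $O(|\xi|^{k-1})$ at the origin.

\subsection{Actions of $\SL_d(\R)$}

Let $s_1\ge\dots\ge s_d$ be the singular values of $h\in\SL_d(\R)$. We use Oh's estimate \cite{Oh}, which passes from $K$-finite vectors to smooth vectors by expansion in $K$-types. For a smooth vector $f$ of zero mean in an ergodic action, and for every $\delta>0$,
\begin{equation}\label{Oh}
|\langle f\circ h,f\rangle|\le C_{f,\delta}\prod_{i\le d/2}(s_i/s_{d+1-i})^{-1/2+\delta}.
\end{equation}
If $W$ is a nilpotent matrix, then $W$ is a fixed polynomial in $\exp W$. So (\ref{Oh}) gives, for some $\eta>0$,
\begin{equation}\label{weak}
|\langle f\circ\exp W,f\rangle|\le C(1+\|W\|)^{-\eta}.
\end{equation}

We first prove that (ii) implies (i). Suppose that $g$ has an eigenvalue of modulus different from $1$. Then so does $\Ad(g)$, and we take $V$ from Lemma \ref{hyp}. By (\ref{weak}) and (\ref{Fejer}), $\sigma_f(\{|\xi|\le r\})$ is bounded by a positive power of $r$. Since $f$ is smooth, $\sum_j\|P_jf\|_2<\infty$, and the lemma applies.

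In the remaining case, the Jordan decomposition gives $g=g_0\exp U$. Here $g_0$ lies in a compact subgroup and commutes with the nilpotent matrix $U$. By (ii), $U$ has rank at least $2$. We have $R=\Ad(g_0)$ and $N=\ad U$. Let $k\ge2$ be the size of the largest Jordan block of $U$, and put $m=2k-2$. Then $N^{m+1}=0$ and
$$N^mY=\pm\tbinom{m}{k-1}U^{k-1}YU^{k-1}.$$
Choose $H\in\g$ with $[H,U]=U$. Averaging over the closure of $\{R^n\}$, we may assume $RH=H$. Put
$$\s=\R H+N^{m-1}\g,\qquad V=\R U+N^m\g.$$
These subspaces satisfy (\ref{shear}), by Lemma \ref{algebra} and the relation $[\ad H,N]=N$.

Take a Jordan basis for $U$, with blocks of decreasing size; this changes singular values only by bounded factors. Let $Z=E_{1k}$ if $k\ge3$, and $Z=E_{14}$ if $k=2$. Then $Z\in N^m\g$, it is linearly independent of $U$, and $UZ=ZU=Z^2=0$. Hence
$$h:=\exp(pU+qZ)=\exp(pU)+qZ\qquad(p,q\in\R).$$

If $k\ge3$, both $\|h\|$ and $\|h^{-1}\|$ are at least $|p|$. The $(1,3)$ entries of $h$ and $h^{-1}$ have sum $p^2$, so one of these two norms is at least $p^2/2$. Therefore $s_1/s_d\ge|p|^3/2$.

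If $k=2$, the minors of $h$ and $h^{-1}$ with rows $1,3$ and columns $2,4$ are both equal to $p^2$. Therefore $s_1s_2/(s_{d-1}s_d)\ge p^4$.

In both cases (\ref{Oh}) gives $|\langle f\circ h,f\rangle|\le C(1+|p|)^{-4/3}$. Taking a geometric mean with (\ref{weak}), we get
$$|\langle f\circ h,f\rangle|\le C(1+|p|)^{-7/6}(1+|q|)^{-\eta/8}.$$
By (\ref{Fejer}), the condition (\ref{small}) holds for the plane spanned by $U$ and $Z$. It then holds for the larger space $V$, and Theorem \ref{Lie} applies.

Conversely, suppose that $g=g_0u$, where $u$ is a transvection and $g_0$ commutes with $u$ and lies in a compact subgroup. The element $g$ acts ergodically on the space $\SL_d(\R)/\SL_d(\Z)$ of lattices $\Lambda$. For an even function $\phi\in C_c^\infty(\R^d)$, let $f_\phi(\Lambda)$ be the sum of $\phi$ over the primitive vectors of $\Lambda$, minus the mean value of this sum. Rogers' formula \cite{Rog} gives
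$$\|f_\phi\|_2^2=\frac2{\zeta(d)}\int|\phi|^2.$$
The map $\phi\mapsto f_\phi$ is equivariant, so $f_\phi$ is a smooth vector. Choose $\phi\ge0$ to be $g_0$-invariant and positive at the origin. Then
$$\langle f_\phi\circ g^n,f_\phi\rangle=\frac2{\zeta(d)}\int\phi(u^ny)\phi(y)\,dy\ge\frac cn.$$
This is (\ref{slow}), so (i) fails. The proof of (b) is complete.

\subsection{Hyperbolic $3$-manifolds}

After a conjugation we may assume $u=1+E_{12}$. Let $\s$ be the diagonal subalgebra of $\mathfrak{sl}_2(\C)$, and let $V=\C E_{12}$. They satisfy (\ref{shear}), and $V$ has real dimension $2$.

Suppose $\lambda_1>3/4$, and choose $s\in(1,3/2)$ with $s(2-s)<\lambda_1$. The only non-trivial irreducible unitary representations of $\SL_2(\C)$ which are not tempered are the spherical complementary series. Consequently, smooth vectors of zero mean satisfy
$$|\langle f\circ h,f\rangle|\le C\|h\|^{-2(2-s)}$$
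(see \cite{Sha}). Since $2(2-s)>1$, the inequality (\ref{Fejer}) gives (\ref{small}), and Theorem \ref{Lie} applies.

Suppose $\lambda_1\le3/4$. The continuous spectrum, if any, begins at $1$. So $\lambda_1=s(2-s)$ is an eigenvalue, with $3/2\le s<2$. The lift $f$ of a normalized eigenfunction is a smooth vector of zero mean. Its correlations are values of the spherical function:
$$\langle f\circ u^n,f\rangle=\frac{\sinh((s-1)r)}{(s-1)\sinh r},\qquad2\cosh r=n^2+2.$$
Thus (\ref{slow}) holds. Since $u$ is ergodic, this proves (c).

\subsection{Nilmanifolds}\label{nil}

Let $T$ be the translation by $\exp U$. Let $G=G_1\supset G_2\supset\cdots$ be the lower central series, with Lie algebras $\g_k$. Let $\alpha$ be the image of $U$ in $\g/\g_2$. The Diophantine hypothesis implies that there are $c,\tau>0$ with $|\ell(\alpha)|\ge c|\ell|^{-\tau}$ for every non-zero integral linear form $\ell$ on $\g/\g_2$.

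The function $f$ is a finite sum of smooth functions on the quotients $G/G_{k+1}\Gamma$, $k\ge2$, each having zero mean along the orbits of $G_k$. So we may assume that $G_{k+1}$ is trivial and that $f$ has zero mean along $G_k$. The subspaces $\s=\g_{k-1}$ and $V=[U,\g_{k-1}]$ satisfy (\ref{shear}), because $V\subset\g_k$ is central.

Expand $f=\sum_{\chi\ne0}f_\chi$ according to the characters of the torus $G_k/(G_k\cap\Gamma)$, regarded as linear forms on $\g_k$. Then
$$\sigma_f=\sum_{\chi\neq0}\|f_\chi\|_2^2\,\delta_{\chi|_V},$$
and $\|f_\chi\|_2$ decays faster than any power of $|\chi|$.

Fix a rational basis of $\g_{k-1}$. Since $[\g,\g_{k-1}]=\g_k$, for each $\chi\neq0$ there is a basis vector $Y$ such that $\chi([\,\cdot\,,Y])$ is a non-zero form on $\g/\g_2$. This form is rational, with bounded denominator and size $O(|\chi|)$. Hence $|\chi([U,Y])|\ge c|\chi|^{-\tau}$, and (\ref{small}) follows. This proves (d).

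If $T$ is only assumed ergodic, the same argument gives $\chi|_V\neq0$, so each $f_\chi$ has the Carleson property. Thus the conclusion of (d) holds for a dense set of functions orthogonal to the torus factor. By Proposition \ref{Nec}, no convergence system has a non-zero component in that factor.

\begin{thebibliography}{99}

\bibitem{Ber} I. Berkes, \emph{On the convergence of $\sum c_nf(nx)$ and the Lip $1/2$ class}, Trans. Amer. Math. Soc. 349 (1997), 4143--4158.

\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968), 349--353.

\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{CF} C. Cuny and A. H. Fan, \emph{Study of almost everywhere convergence of series by means of martingale methods}, Stochastic Process. Appl. 127 (2017); arXiv:1511.08586.

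\bibitem{Fan} A. H. Fan, \emph{Almost everywhere convergence of ergodic series}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1411.6487.

\bibitem{KSZ} M. Kac, R. Salem and A. Zygmund, \emph{A gap theorem}, Trans. Amer. Math. Soc. 63 (1948), 235--243.

\bibitem{KP} S. Kakutani and K. Petersen, \emph{The speed of convergence in the ergodic theorem}, Monatsh. Math. 91 (1981), 11--18.

\bibitem{LL} M. T. Lacey and X. Li, \emph{Maximal theorems for the directional Hilbert transform on the plane}, Trans. Amer. Math. Soc. 358 (2006), 4099--4117.

\bibitem{Mac} G. W. Mackey, \emph{Point realizations of transformation groups}, Illinois J. Math. 6 (1962), 327--335.

\bibitem{Mar} B. Marcus, \emph{Unique ergodicity of the horocycle flow: variable negative curvature case}, Israel J. Math. 21 (1975), 133--144.

\bibitem{MW} M. Maxwell and M. Woodroofe, \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. 28 (2000), 713--724.

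\bibitem{Men} D. Menchoff, \emph{Sur les s\'eries de fonctions orthogonales}, Fund. Math. 4 (1923), 82--105.

\bibitem{Moore} C. C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. 86 (1980), 155--169.

\bibitem{Nik} E. M. Nikishin, \emph{On systems of convergence in measure for $l_2$}, Math. Notes 13 (1973), 205--207.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002), 133--192.

\bibitem{Rog} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem{Sha} Y. Shalom, \emph{Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group}, Ann. of Math. 152 (2000), 113--182.

\bibitem{Wie} N. Wiener, \emph{The ergodic theorem}, Duke Math. J. 5 (1939), 1--18.

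\end{thebibliography}

\end{document}
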